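\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amsopn}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Fractional Powers and the Approximation of $L^2$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clair's theorem on the approximation of $L^2$-Betti
numbers by amenable covering spaces. It rests on one inequality: over the
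integral group ring of an amenable group, the von Neumann rank of a positive
matrix $A$ is at most the trace of $A^t$, for every $t>0$. The same inequality
yields determinant class and the homotopy invariance of $L^2$ torsion for
residually amenable coverings.
\end{abstract}

\maketitle

\section*{Introduction}

L\"uck~\cite{luck} proved in 1994 that the normalized Betti numbers in an
exhausting tower of finite regular coverings converge to the $L^2$-Betti
numbers. Dodziuk and Mathai~\cite{dm} found a counterpart for F\o lner
exhaustions of an amenable covering, and Clair~\cite{clair} combined the two
results to treat towers of amenable coverings. Larger classes of groups were
later handled by Schick~\cite{schick} and by Elek and Szab\'o~\cite{es}, and
Thom~\cite{thom} gave a proof by diophantine approximation. This paper gives a
simpler proof of Clair's results.

The shortest earlier argument known to us has four steps; see~\cite{schick}
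and~\cite[Ch.~13]{book}, and~\cite[\S1]{kionke} for a streamlined account of the
last two.
\begin{enumerate}
\item Over an amenable group, one estimates the boundary error in each moment
to show that the spectral measures of F\o lner truncations of the Laplacian
converge weakly.
\item A semicontinuity argument carries a determinant bound from these integer
matrices to their limit.
\item One shows that the spectral measures also converge weakly along the tower.
\item One cuts the spectrum at $\varepsilon$, bounds the mass of
$(0,\varepsilon)$ by $C/\abs{\log\varepsilon}$, and applies both halves of the
portmanteau theorem.
\end{enumerate}
We keep only the easy step (3). Steps (1) and (2) are replaced by a chain of
three inequalities, \eqref{eq:chain} below, which holds for every finite subset
of every group and involves no limit. For an amenable group it gives
\[ \rk\Delta\ \le\ \Tr\Delta^t\ \le\ \norm{\Delta}^t\rk\Delta \qquad (t>0). \]
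Since $\lambda\mapsto\lambda^t$ is continuous, the middle term converges along
the tower. Letting $t\to0$ then replaces step (4).

Several ingredients are borrowed. The integrality of the product of the nonzero
eigenvalues, and Lemma~\ref{lem:tower}, come from~\cite{luck}. Comparing
ordinary and von Neumann dimensions as in Lemma~\ref{lem:finite} goes back to
Cheeger and Gromov~\cite{cg}; see also Elek~\cite{elek}. Applying the
arithmetic-geometric mean inequality to the eigenvalues of a finite integer
matrix is familiar from the theory of graph energy~\cite{mcc},
\cite[\S2]{moj}. Li and Thom~\cite{lt} compare determinants with those of finite
truncations, in a spirit related to \eqref{eq:chain}. We have not found in the
literature either the chain \eqref{eq:chain} or the use of $\Tr\Delta^t$ to
prove approximation.

We turn to the statements, all three of which are due to Clair. Let a countable
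group $\pi$ act freely and simplicially on a simplicial complex $Y$, with
quotient a finite simplicial complex. An \emph{amenable tower} in $\pi$ is a
sequence of normal subgroups $\Gamma_1\supset\Gamma_2\supset\dotsb$ with trivial
intersection and with every quotient $\pi_n=\pi/\Gamma_n$ amenable. The group
$\pi$ is \emph{residually amenable} if it has such a tower. Put
$Y_n=Y/\Gamma_n$.

\begin{Thm}[Approximation Theorem]\label{thm:betti}
For every amenable tower in $\pi$ and every $j$,
\[ b_j^{(2)}(Y:\pi)=\lim_{n\to\infty}b_j^{(2)}(Y_n:\pi/\Gamma_n). \]
\end{Thm}

\begin{Thm}[Determinant Class Theorem]\label{thm:det}
The covering $Y$ is of determinant class whenever $\pi$ is residually amenable.
\end{Thm}

\begin{Thm}[Homotopy Invariance of $L^2$ Torsion]\label{thm:torsion}
Let $f:M\to N$ be a homotopy equivalence between compact manifolds of odd
dimension. Let $\widetilde M$ and $\widetilde N$ be regular coverings that
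correspond under $f$ and have residually amenable group $\pi$. Then the
isomorphism of determinant lines of $L^2$ cohomology induced by $f$ identifies
the $L^2$ torsions $\phi_{\widetilde M}$ and $\phi_{\widetilde N}$.
\end{Thm}

The first two theorems are proved from scratch, using only the spectral
theorem, the Weierstrass theorem, convexity and basic integration theory. The
third also uses, as in~\cite{clair}, a general formula of Mathai and Rothenberg
for the change of torsion.

Section~1 fixes notation. Section~2 proves the rank inequality and the
approximation of ranks. Section~3 deduces the three theorems.

\section{Preliminaries}

\subsection{Amenability}
We use F\o lner's condition in the following form.

\begin{Def}
A group $G$ is \emph{amenable} if, for every nonempty finite $S\subset G$, the
infimum of $\abs{\Lambda S}/\abs{\Lambda}$ over nonempty finite
$\Lambda\subset G$ is $1$.
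\end{Def}

\subsection{Trace And Rank}
Let $G$ be a countable group. The Hilbert space $l^2(G)^a$ has the standard
orthonormal basis $ge_i$, with $g\in G$ and $1\le i\le a$. A bounded operator
$T$ on it is \emph{equivariant} if it commutes with the left action of $G$, and
its trace is then
\[ \Tr_G T=\sum_{i=1}^a\ip{Te_i}{e_i}. \]

Let $A$ be a positive equivariant operator with $\norm{A}\le K$. The spectral
theorem gives a measure $\mu_A$ on $[0,K]$, of total mass $a$, with
$\Tr_G f(A)=\int f\,d\mu_A$ for all bounded Borel functions $f$. Set
\[ \dim_G\ker A=\mu_A(\{0\}),\qquad
   \rk_G A=a-\dim_G\ker A=\mu_A\bigl((0,K]\bigr). \]
On $(0,K]$ the function $\lambda^t$ is at most $K^t$, and it tends to $1$
pointwise as $t\to0^+$. Hence, by dominated convergence for the limit,
\begin{equation}\label{eq:easy}
 \Tr_G A^t\le K^t\rk_G A\quad(t>0),\qquad\qquad
 \lim_{t\to0^+}\Tr_G A^t=\rk_G A .
\end{equation}

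\subsection{Integral Operators}
Call an operator $l^2(G)^a\to l^2(G)^b$ \emph{integral} if it is right
multiplication by a matrix over $\Z[G]$. Such an operator is equivariant. Its
norm is at most the sum of the absolute values of all coefficients in the
matrix, since a single group element in a single entry acts as a partial
isometry. Sums, composites and adjoints of integral operators are integral, and
these operations commute with reduction modulo a normal subgroup of $G$.

\section{Main Technical Theorems}

Fix an amenable tower in $\pi$ and an integral operator
$D:l^2(\pi)^a\to l^2(\pi)^b$, and let $D_n$ be its reduction modulo $\Gamma_n$.
The operators
\[ \Delta=D^*D,\qquad \Delta_n=D_n^*D_n \]
are positive and integral, and $\Delta_n$ is the reduction of $\Delta$.
Reduction does not increase the sum of the absolute values of the coefficients,
so a single constant $K\ge1$ bounds $\norm{\Delta}$ and all $\norm{\Delta_n}$.

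\begin{Thm}\label{thm:rank}
Let $G$ be amenable and let $A$ be a positive integral operator on $l^2(G)^a$.
Then $\rk_G A\le\Tr_G A^t$ for all $t>0$.
\end{Thm}

\begin{Thm}\label{thm:limit}
We have $\rk_{\pi_n}\Delta_n\to\rk_\pi\Delta$. Moreover,
$\rk_\pi\Delta\le\Tr_\pi\Delta^t$ for all $t>0$.
\end{Thm}

Each theorem needs one lemma.

\begin{Lemma}\label{lem:finite}
Let $T$ be a positive equivariant operator on $l^2(G)^a$, and let
$\Lambda\subset G$ be finite. If $v_1,\dotsc,v_m\in l^2(\Lambda)^a$ are
orthonormal, then
\[ \sum_{i=1}^m\ip{Tv_i}{v_i}\le\abs{\Lambda}\Tr_G T. \]
\end{Lemma}

\begin{proof}
Extend the $v_i$ to an orthonormal basis of $l^2(\Lambda)^a$; this can only
increase the sum. The sum over a full basis is the same for all orthonormal
bases. For the standard basis it is $\abs{\Lambda}\Tr_G T$, by equivariance.
\end{proof}

\begin{Lemma}\label{lem:tower}
If $f$ is continuous on $[0,K]$, then
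$\Tr_{\pi_n}f(\Delta_n)\to\Tr_\pi f(\Delta)$.
\end{Lemma}

\begin{proof}
Let $p$ be a polynomial, and let the finite sum $\sum c_g\,g$ be the sum of the
diagonal entries of the matrix of $p(\Delta)$. Then $\Tr_\pi p(\Delta)=c_e$ and
$\Tr_{\pi_n}p(\Delta_n)=\sum_{g\in\Gamma_n}c_g$. These agree for large $n$,
because the $\Gamma_n$ decrease to $\{e\}$. Now choose $p$ with
$\abs{f-p}\le\varepsilon$ on $[0,K]$. Replacing $f$ by $p$ changes each trace by
at most $a\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $S\subset G$ be a nonempty finite set containing every element that occurs
in the matrix of $A$. Let $\Lambda\subset G$ be finite and nonempty, so that $A$
maps $l^2(\Lambda)^a$ into $l^2(\Lambda S)^a$.

The form $\ip{Au}{Av}$ on $l^2(\Lambda)^a$ is positive semidefinite, and its
matrix in the standard basis has integer entries. Diagonalize it in an
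orthonormal basis $u_1,\dotsc,u_{a\abs{\Lambda}}$. Then the vectors $Au_i$ are
pairwise orthogonal, and the eigenvalues are $\sigma_i^2$, where
$\sigma_i=\norm{Au_i}$. Number the basis so that $\sigma_i>0$ exactly for
$i\le r$. We claim that
\begin{equation}\label{eq:chain}
 \abs{\Lambda}\rk_G A\ \le\ r\ \le\ \sum_{i=1}^r\sigma_i^{\,t}
 \ \le\ \abs{\Lambda S}\Tr_G A^t .
\end{equation}
The theorem follows on dividing by $\abs{\Lambda}$ and taking the infimum over
$\Lambda$.

\emph{First inequality.} The $u_i$ with $i>r$ lie in $\ker A$. Apply
Lemma~\ref{lem:finite} to them, with $T$ the orthogonal projection onto
$\ker A$. This gives $a\abs{\Lambda}-r\le\abs{\Lambda}\dim_G\ker A$, as required.

\emph{Second inequality.} We may assume $r>0$. Up to sign,
$\sigma_1^2\dotsm\sigma_r^2$ is the lowest nonzero coefficient of the
characteristic polynomial of an integer matrix, so it is at least $1$. By the
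arithmetic-geometric mean inequality,
$\sum_{i\le r}\sigma_i^{\,t}\ge r(\sigma_1\dotsm\sigma_r)^{t/r}\ge r$.

\emph{Third inequality.} The vectors $v_i=Au_i/\sigma_i$, for $i\le r$, are
orthonormal and lie in $l^2(\Lambda S)^a$. The spectral measure of $A^2$ at the
unit vector $u_i$ is a probability measure, so Jensen's inequality for the
convex function $x^{1+t/2}$ gives
\[ \ip{A^tv_i}{v_i}=\sigma_i^{-2}\ip{A^{2+t}u_i}{u_i}
   \ge\sigma_i^{-2}\ip{A^2u_i}{u_i}^{1+t/2}=\sigma_i^{\,t}. \]
Sum over $i\le r$ and apply Lemma~\ref{lem:finite} to $T=A^t$ and the set
$\Lambda S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $t>0$. By \eqref{eq:easy} and Theorem~\ref{thm:rank},
\[ K^{-t}\Tr_{\pi_n}\Delta_n^t\le\rk_{\pi_n}\Delta_n\le\Tr_{\pi_n}\Delta_n^t . \]
Lemma~\ref{lem:tower}, with $f(\lambda)=\lambda^t$, turns this into
\[ K^{-t}\Tr_\pi\Delta^t\le\liminf_{n\to\infty}\rk_{\pi_n}\Delta_n
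   \le\limsup_{n\to\infty}\rk_{\pi_n}\Delta_n\le\Tr_\pi\Delta^t . \]
As $t\to0^+$ both ends tend to $\rk_\pi\Delta$, by \eqref{eq:easy}. This proves
the first assertion, and the rightmost inequality then gives the second.
\end{proof}

\section{Proofs Of The Main Theorems}

\subsection{The Approximation Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Choose one oriented simplex of $Y$ in each $\pi$-orbit, and let $a$ be the
number of orbits in dimension $j$. The $l^2$ $j$-cochains of $Y$ and of $Y_n$
become $l^2(\pi)^a$ and $l^2(\pi_n)^a$. The coboundary maps $d_j$ of $Y$ become
integral operators, whose reductions are the coboundary maps of $Y_n$. Take
$Du=(d_ju,\,d_{j-1}^*u)$. Then $\Delta$ and $\Delta_n$ are the combinatorial
Laplacians of $Y$ and $Y_n$ in dimension $j$, so
\[ b_j^{(2)}(Y:\pi)=a-\rk_\pi\Delta,\qquad
   b_j^{(2)}(Y_n:\pi_n)=a-\rk_{\pi_n}\Delta_n . \]
Now apply Theorem~\ref{thm:limit}.
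\end{proof}

\subsection{The Determinant Class Theorem}
By definition, $Y$ is of \emph{determinant class} if its Laplacian $\Delta$ in
each dimension satisfies $\int_{(0,1]}\log\lambda\,d\mu_\Delta>-\infty$. We prove
more, for any $\Delta=D^*D$ as in Section~2:
\begin{equation}\label{eq:det}
 \int_{(0,K]}\log\lambda\,d\mu_\Delta(\lambda)\ge0 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:det} and Theorem~\ref{thm:det}]
The second assertion of Theorem~\ref{thm:limit} says that
\[ \int_{(0,K]}\frac{\lambda^t-1}{t}\,d\mu_\Delta(\lambda)\ge0\qquad(t>0). \]
Since $\lambda^t$ is convex in $t$, the integrand decreases from $\lambda-1$ to
$\log\lambda$ as $t$ decreases from $1$ to $0$. Monotone convergence gives
\eqref{eq:det}. The interval $(1,K]$ contributes at most $a\log K$ to
\eqref{eq:det}, so $\int_{(0,1]}\log\lambda\,d\mu_\Delta\ge-a\log K$.
\end{proof}

\begin{Remark}
Conversely, Jensen's inequality shows that \eqref{eq:det} implies
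$\rk\Delta\le\Tr\Delta^t$ for all $t>0$. Thus Theorem~\ref{thm:rank} is an
equivalent form of the determinant bound for amenable groups known
from~\cite{dm,schick}. The gain is that this form has a direct proof and can be
tested on continuous functions. A recent preprint~\cite{oai} announces that the
determinant bound fails for some groups, so a hypothesis on $G$ is needed.
\end{Remark}

\subsection{Homotopy Invariance of $L^2$ Torsion}
We quote two facts, neither of which places an amenability condition on $\pi$.
First, the Fuglede--Kadison determinant
\[ \Det_\pi U=\exp\bigl(\tfrac12\Tr_\pi\log U^*U\bigr) \]
is multiplicative on invertible equivariant operators
(\cite{fk}, \cite[Theorem~3.14]{book}), and it induces a homomorphism
$\Phi_\pi:\Wh(\pi)\to\R^+$. Second, let $f:M\to N$ be a homotopy equivalence of
compact odd dimensional manifolds, with corresponding regular $\pi$-coverings
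of determinant class, and let $T(f)\in\Wh(\pi)$ be its Whitehead torsion. With
the determinant lines identified by $f$, Mathai and
Rothenberg~\cite[Prop.~2.1]{mr} show that
\begin{equation}\label{eq:mr}
 \phi_{\widetilde M}\otimes\phi_{\widetilde N}^{-1}=\Phi_\pi\bigl(T(f)\bigr).
\end{equation}

In the setting of Theorem~\ref{thm:torsion}, both coverings are of determinant
class by Theorem~\ref{thm:det}, so \eqref{eq:mr} applies. It remains to prove
the following. Its deduction from \eqref{eq:det} is Schick's~\cite{schick}.

\begin{Prop}
If $\pi$ is residually amenable, then $\Phi_\pi$ is identically $1$.
\end{Prop}

\begin{proof}
Represent an element of $\Wh(\pi)$ by $U\in GL_a(\Z[\pi])$. Taking $D=U$ and
$D=U^{-1}$ in \eqref{eq:det} gives $\Det_\pi U\ge1$ and $\Det_\pi U^{-1}\ge1$.
The product of these two numbers is $1$, so $\Det_\pi U=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:torsion}.

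\end{document}
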